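\documentclass[final,leqno]{siamltex}

\usepackage{amsmath,amssymb}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Positive steady states of evolution equations with nonlinearities of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove existence of positive steady states for equations $u'=\cA_{E(u)}u$, where the operators $\cA_y$ are resolvent positive and their spectral bound changes sign between small and large populations. The feedback $E$ may be nonlinear and of any finite or infinite dimension. We assume neither monotonicity nor irreducibility, and the principal eigenvalue need not be simple or semisimple. This solves the problem in higher dimensions left open by Calsina and Farkas, and the steady state obtained cannot be invaded. We also show that the sign condition for large populations can be replaced by an a priori bound, and that on spaces of measures no compactness of the operators and no spectral gap is needed. Three counterexamples delimit the hypotheses. One of them shows that the known two-dimensional theorem needs a local bound on the spectrum which was left implicit. The results are applied to competing species and to an age-structured selection-mutation model with short range competition.
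\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{POSITIVE STEADY STATES}{NONLINEARITIES OF ARBITRARY DIMENSION}

\section{Introduction of the problem}

A population which grows when it is rare and declines when it is abundant ought to have an equilibrium in between. For a scalar equation this is the intermediate value theorem. For a structured population, both the size and the composition of the population have to be consistent with the environment it creates, and the question becomes a fixed point problem. Our aim is to show that the sign change still suffices, however many variables are needed to describe the environment.

Several methods are available for particular classes of models. Cushing \cite{Cu} and Walker \cite{Wal} obtained branches of equilibria of age-structured equations by bifurcation from a simple eigenvalue. Pr\"uss \cite{Pr}, Walker \cite{Wal}, and Farkas and Hinow \cite{FH} used fixed point theorems in conical shells. Bertoni \cite{Ber} allowed a general non-monotone dependence on the population in a size-structured model with a single state at birth, where the stationary profile is given by a formula. The work closest to ours is the abstract theory of Calsina and Farkas \cite{CF}, whose formulation we adopt.

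Let $\cX\ne\{0\}$ be a Banach lattice, let $\cY$ be a metric space of environments, and let $\cA_y$, $y\in\cY$, be closed linear operators in $\cX$. A continuous map $E$, defined on $\cX_+$ or on a part of it, assigns an environment to each population. We consider
\begin{equation}\label{problem}
\frac{du}{dt}=\cA_{E(u)}\,u,
\end{equation}
and by a \emph{steady state} we always mean a solution of
\begin{equation}\label{ss}
\cA_{E(u)}\,u=0,\qquad 0\ne u\in\cX_+\cap D(\cA_{E(u)}).
\end{equation}
We write $s(y)=s(\cA_y)=\sup\{\operatorname{Re}\lambda\,|\,\lambda\in\sigma(\cA_y)\}$ for the spectral bound. Following the terminology for ordinary differential equations \cite{Hof}, we call a steady state \emph{saturated} if $s(E(u))=0$. In the environment of a saturated state no rare type has a positive growth rate. For reducible operators this is stronger than \eqref{ss}.

In \cite{CF} the feedback is linear and strictly positive, $\cY=\RR^n_+$, the operators generate positive eventually compact semigroups, $s(0)>0$, and $s(y)<0$ for large $y$. The main result there, \cite[Theorem 2.5]{CF}, concerns $n=2$ and irreducible semigroups. A second result, \cite[Theorem 2.9]{CF}, allows any $n$ and reducible semigroups. It requires $s$ to be monotone along rays, and the zero eigenvalue to be semisimple with a basis of non-negative eigenvectors. Infinite dimensional feedbacks are treated in \cite[Section 3]{CF} and, for particular models, in \cite{CF19,CP}, again under monotonicity. The non-monotone case with $n\ge3$ is posed as an open problem in \cite[Section 5]{CF}. We are not aware of an earlier solution.

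Our main result, Theorem \ref{main}, removes these restrictions simultaneously. Eventual compactness is replaced by a condition on the single spectral value $0$, imposed only at critical environments. The sign change may occur in either direction, and the steady state is saturated. Corollary \ref{finite} answers the question of \cite{CF} for every $n$. Theorem \ref{global} dispenses with the sign condition for large populations, which fails, for instance, when only similar individuals compete.

One point in \cite{CF} needs a correction. The proof of \cite[Theorem 2.5]{CF} infers continuity of $s$ from generalised convergence of the operators. This inference requires $s$ to be locally bounded above, and without that condition the theorem is false (Example 1 below). We therefore include it among our hypotheses. It holds if $s$ is continuous, or non-increasing along rays from the origin, so we cover every case to which the proofs of the two theorems of \cite{CF} apply.

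Section 2 contains the abstract results and the counterexamples. In Section 3 we work on a space of measures, where the spectral hypothesis can be dropped. Applications follow in Section 4, with the resolvent computations deferred to the Appendix.

\section{General results}

We measure populations by a \emph{size function}. This is a continuous map $p:\cX_+\to[0,\infty)$ such that $p(tu)=tp(u)$ for $t\ge0$, and $p(u)>0$ for $u\ne0$. The norm is one example, and a strictly positive linear functional is another. For $0\le\rho_0<\rho_1$ we consider the shell
\begin{equation}\label{shell}
D=\{u\in\cX_+\,|\,\rho_0\le p(u)\le\rho_1\},
\end{equation}
which need not be bounded or convex. The sets $\{p=\rho_0\}$ and $\{p=\rho_1\}$ are called its \emph{faces}.

\subsection{Invariant directions of set-valued maps}

The planar proof in \cite{CF} looks for a connected piece of the zero level set of $s$. We use only the fact that this set separates the two faces.

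\begin{lemma}\label{cylinder}
Let $C$ be a non-empty, compact, convex and metrisable subset of a Hausdorff locally convex space, and let $M=C\times[\rho_0,\rho_1]$. Let $U,V$ be disjoint open subsets of $M$, such that $U$ misses one of the sets $C\times\{\rho_0\}$, $C\times\{\rho_1\}$ and $V$ misses the other. Put $Z=M\setminus(U\cup V)$, and let $F:Z\multimap C$ have non-empty convex values and a closed graph. Then $v\in F(v,t)$ for some $(v,t)\in Z$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $U$ misses $C\times\{\rho_0\}$ and $V$ misses $C\times\{\rho_1\}$. The compact set $Z$ is not empty, since otherwise a segment $\{v\}\times[\rho_0,\rho_1]$ would be covered by $U$ and $V$ and would meet both. Fix a metric $d$ on $M$, and put $g(x)=d(x,Z)$ for $x\in V$ and $g(x)=-d(x,Z)$ for $x\notin V$. Then $g$ is continuous, its zero set is $Z$, and
\begin{equation}\label{gsign}
g(v,\rho_0)\ge0\ge g(v,\rho_1),\qquad v\in C.
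\end{equation}

Let $\varepsilon>0$. Choose $z_1,\dots,z_m\in Z$ such that the open $\varepsilon$-balls around them cover $Z$, and choose $w_i\in F(z_i)$. The continuous functions
\[
\varphi_i(x)=\max\{0,\,d(x,Z)+\varepsilon-d(x,z_i)\}
\]
have no common zero in $M$. Put $f=\sum_i\varphi_iw_i/\sum_i\varphi_i$. The map
\begin{equation}\label{update}
(v,t)\mapsto\Big(f(v,t),\ \min\big\{\rho_1,\max\{\rho_0,\,t+g(v,t)\}\big\}\Big)
\end{equation}
sends $\operatorname{conv}\{w_1,\dots,w_m\}\times[\rho_0,\rho_1]$ continuously into itself. By Brouwer's theorem it has a fixed point $x_\varepsilon=(v_\varepsilon,t_\varepsilon)$. If $g(x_\varepsilon)>0$ then $t_\varepsilon=\rho_1$, and if $g(x_\varepsilon)<0$ then $t_\varepsilon=\rho_0$. Both contradict \eqref{gsign}. Hence $x_\varepsilon\in Z$, and $v_\varepsilon$ is a convex combination of those $w_i$ for which $d(x_\varepsilon,z_i)<\varepsilon$.

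Along a sequence $\varepsilon\to0$ we have $x_\varepsilon\to x=(v,t)\in Z$. Suppose that $v\notin F(x)$. Since $F(x)$ is compact and convex, there are a continuous linear functional $\ell$ and $c\in\RR$ with $\ell(v)<c<\min_{F(x)}\ell$. The set of $z\in Z$ such that $\ell(w)\le c$ for some $w\in F(z)$ is a projection of a compact subset of the graph. It is therefore closed, and it does not contain $x$. So $\ell>c$ on $F(z)$ for all $z\in Z$ near $x$. This gives $\ell(v_\varepsilon)>c$ far enough along the sequence, contradicting $\ell(v)<c$.
\end{proof}

\begin{proposition}\label{direction}
Let $U,V$ be disjoint relatively open subsets of the shell $D$, such that $U$ misses one face and $V$ misses the other. Put $Z=D\setminus(U\cup V)$. For $z\in Z$ let $N(z)\subset\cX_+$ be a convex cone which contains $0$ and a non-zero vector. Assume that $N:Z\multimap\cX_+$ has a closed graph, and that the unit vectors in $\bigcup_{z\in Z}N(z)$ form a relatively compact set. Then $z\in N(z)$ for some $z\in Z$.
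\end{proposition}

\begin{proof}
As before, $Z$ meets every ray segment joining the faces, so it is not empty. Let $K$ be the closure of the set of unit vectors in the statement. For each $v\in K$ there is a positive functional which does not vanish at $v$. By compactness, a finite sum $\phi$ of these functionals is strictly positive on $K$. The set
\[
C=\overline{\operatorname{conv}}\,\{v/\phi(v)\,|\,v\in K\}\subset\cX_+\cap\{\phi=1\}
\]
is compact by Mazur's theorem. The map $\iota(v,t)=tv/p(v)$ is continuous from $C\times[\rho_0,\rho_1]$ to $D$, and $p(\iota(v,t))=t$. For $x\in\iota^{-1}(Z)$ put
\[
F(x)=\{w\in N(\iota(x))\,|\,\phi(w)=1\}.
\]
This is a non-empty convex subset of $C$, and $F$ has a closed graph. Lemma \ref{cylinder}, applied to $\iota^{-1}(U)$ and $\iota^{-1}(V)$, gives $(v,t)$ such that $z=\iota(v,t)\in Z$ and $v\in N(z)$. As $z$ is a non-negative multiple of $v$, we have $z\in N(z)$.
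\end{proof}

{\sc Remark}
These statements are variants of the invariant direction theorem of Birkhoff and Kellogg \cite{BK}; see \cite{Kra} for cones and \cite{FP} for set-valued maps. We claim no new topological principle. Indeed, once $s$ is known to be continuous, the irreducible finite dimensional problem can also be solved by applying the classical cone version on the boundary of $\{s>0\}$. The approximation of $F$ follows Cellina \cite{Cel}. An update of the population size like the second component of \eqref{update} was used by Bertoni \cite{Ber}.

\subsection{$\cA_y$ is resolvent positive}

Write $R(\lambda,A)=(\lambda-A)^{-1}$. An operator $A$ is \emph{resolvent positive} if $R(\lambda,A)$ exists and is positive for all large real $\lambda$. Generators of positive strongly continuous semigroups have this property. A \emph{Riesz point} of $A$ is an isolated spectral value whose spectral projection has finite rank. Such a point is a pole of the resolvent. We recall two known results.

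\begin{theorem}[{\cite[Proposition 3.11.2]{ABHN}}]\label{respos}
Let $A$ be resolvent positive. Then $s(A)<\infty$, and $s(A)\in\sigma(A)$ unless $s(A)=-\infty$. For real $\lambda\notin\sigma(A)$, we have $R(\lambda,A)\ge0$ if and only if $\lambda>s(A)$.
\end{theorem}

Since $r(R(\omega,A))=1/\operatorname{dist}(\omega,\sigma(A))$, where $r$ denotes the spectral radius, it follows that
\begin{equation}\label{radius}
r(R(\omega,A))=\frac{1}{\omega-s(A)},\qquad\omega>s(A).
\end{equation}

\begin{theorem}[{\cite[Chapter IV, Theorem 2.25]{Kato}}]\label{kato}
Let $A_k,A$ be closed operators, and let $A$ have a non-empty resolvent set. If $A_k\to A$ in the generalised sense, then each $\lambda\notin\sigma(A)$ lies outside $\sigma(A_k)$ for large $k$, and $\|R(\lambda,A_k)-R(\lambda,A)\|\to0$. Conversely, this property for one $\lambda\notin\sigma(A)$ implies generalised convergence.
\end{theorem}

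Throughout this subsection and the next we assume the following.
\begin{itemize}
\item[(H1)] Every $\cA_y$ is resolvent positive.
\item[(H2)] If $y_k\to y$, then $\cA_{y_k}\to\cA_y$ in the generalised sense and $\sup_ks(y_k)<\infty$.
\end{itemize}

\begin{lemma}\label{bound}
Let $y_k\to y$. Then $\limsup_ks(y_k)\le s(y)$, and every real $\lambda$ with
\[
\liminf_ks(y_k)<\lambda\le s(y)
\]
belongs to $\sigma(\cA_y)$. In particular, $s$ is continuous at $y$ if $s(y)$ is an isolated point of $\sigma(\cA_y)$.
\end{lemma}

\begin{proof}
Choose $\omega$ larger than $s(y)$ and all $s(y_k)$. Then $R(\omega,\cA_{y_k})\to R(\omega,\cA_y)$ in norm. The spectral radius is upper semicontinuous, so the first assertion follows from \eqref{radius}. Now let $\lambda>\liminf_ks(y_k)$ and $\lambda\notin\sigma(\cA_y)$. Along a subsequence the operators $R(\lambda,\cA_{y_k})$ are positive, and so is their limit $R(\lambda,\cA_y)$. Theorem \ref{respos} gives $\lambda>s(y)$, which proves the second assertion. The third follows from the first two.
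\end{proof}

\begin{lemma}\label{vectors}
{\rm(i)} If $s(y)$ is a Riesz point of $\cA_y$, then it has an eigenvector in $\cX_+$.

{\rm(ii)} Let $y_k\to y$, let $\lambda_k\to\lambda$ in $\RR$, and let $(v_k)$ be bounded with $\cA_{y_k}v_k=\lambda_kv_k$. Then every limit point $v$ of $(v_k)$ satisfies $\cA_yv=\lambda v$. If $\lambda$ is a Riesz point of $\cA_y$, then $(v_k)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
(i) Let $m$ be the order of the pole. The limit of $(\lambda-s(y))^mR(\lambda,\cA_y)$ as $\lambda\downarrow s(y)$ is a non-zero positive operator with range in $\ker(s(y)-\cA_y)$. It cannot vanish on all of $\cX_+$.

(ii) Fix a real $\omega\notin\sigma(\cA_y)$, and put
\[
T=I-(\omega-\lambda)R(\omega,\cA_y)=(\lambda-\cA_y)R(\omega,\cA_y).
\]
For large $k$ we have $v_k=(\omega-\lambda_k)R(\omega,\cA_{y_k})v_k$, so $Tv_k\to0$ by Theorem \ref{kato}. A limit point therefore satisfies $v=(\omega-\lambda)R(\omega,\cA_y)v$, that is, $\cA_yv=\lambda v$. Suppose that $\lambda$ is a Riesz point, with spectral projection $P$. Then $T$ commutes with $P$ and is boundedly invertible on $\ker P$, so $(I-P)v_k\to0$. The sequence $(Pv_k)$ is bounded in a finite dimensional space, and the claim follows.
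\end{proof}

We divide the environments into three disjoint sets:
\begin{equation}\label{partition}
\cY_<=\{s<0\},\qquad\cY_>=\cY\setminus\overline{\{s\le0\}},\qquad\Gamma=\overline{\{s\le0\}}\setminus\cY_<.
\end{equation}
The first two are open, by Lemma \ref{bound} and by definition, so $\Gamma$ is closed. We call its elements \emph{critical}. If $s$ is continuous, then $\Gamma$ is just the zero level set of $s$. In general, Lemma \ref{bound} and Theorem \ref{respos} give
\begin{equation}\label{interval}
s(y)\ge0\quad\text{and}\quad[0,s(y)]\subset\sigma(\cA_y),\qquad y\in\Gamma.
\end{equation}
The two remaining hypotheses involve critical environments only.
\begin{itemize}
\item[(H3)] For $y\in\Gamma$, the spectral value $0$ is a Riesz point of $\cA_y$.
\item[(H4)] The unit vectors $v\in\cX_+$ such that $\cA_yv=0$ for some $y\in\Gamma\cap E(D)$ form a relatively compact set.
\end{itemize}
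We can now state the main theorem.

\begin{theorem}\label{main}
Let $D$ be the shell \eqref{shell}, let $E:D\to\cY$ be continuous, and assume {\rm(H1)--(H4)}. Suppose that $s(E(u))\ge0$ on one face of $D$ and $s(E(u))\le0$ on the other. If $\rho_0=0$, suppose also that $s(E(0))\ne0$. Then \eqref{problem} has a saturated steady state in $D$.

Hypothesis {\rm(H4)} follows from {\rm(H1)--(H3)} if $E(D)$ is relatively compact in $\cY$.
\end{theorem}

\begin{proof}
By (H3) and \eqref{interval}, $s(y)=0$ for every $y\in\Gamma$. Put
\[
U=E^{-1}(\cY_<),\qquad V=E^{-1}(\cY_>),\qquad Z=E^{-1}(\Gamma).
\]
The sets $U$ and $V$ are disjoint and open in $D$. Moreover, $U$ misses the face on which $s\circ E\ge0$, and $V$ misses the face on which $s\circ E\le0$. For $z\in Z$ define the convex cone
\[
N(z)=\cX_+\cap\ker\cA_{E(z)}.
\]
It contains a non-zero vector by Lemma \ref{vectors}(i), and $N$ has a closed graph by Lemma \ref{vectors}(ii). Together with (H4), these are the assumptions of Proposition \ref{direction}. Hence there is $u\in Z$ with $u\in N(u)$, so that $\cA_{E(u)}u=0$ and $s(E(u))=0$. Finally $u\ne0$, because either $\rho_0>0$ or $s(E(0))\ne0$.

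For the last assertion, take unit vectors $v_k\in\ker\cA_{y_k}$ with $y_k\in\Gamma\cap E(D)$. A subsequence of $(y_k)$ converges, and its limit lies in the closed set $\Gamma$. By (H3) and Lemma \ref{vectors}(ii), $(v_k)$ has a convergent subsequence.
\end{proof}

A semigroup is \emph{quasi-compact} if its distance to the compact operators tends to zero as $t\to\infty$. Eventually compact semigroups are a special case.

\begin{corollary}\label{finite}
Let $n\ge1$, and for $y\in\RR^n_+$ let $\cA_y$ generate a positive quasi-compact strongly continuous semigroup. Assume that $\cA_y$ depends continuously on $y$ in the generalised sense and that $s$ is locally bounded above. Assume also that $s(0)>0$ and that $s(y)\le0$ for all sufficiently large $y$. Let $E:\cX\to\RR^n$ be linear, with $E(u)\in\RR^n_+\setminus\{0\}$ for $0\ne u\in\cX_+$. Then \eqref{problem} has a saturated steady state.
\end{corollary}

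\begin{proof}
Hypotheses (H1) and (H2) are assumed. For the generator of a quasi-compact semigroup, every spectral value with non-negative real part is a Riesz point \cite[Theorem V.3.7]{EN}, so (H3) holds. The map $E$ is positive, hence bounded. Take $p(u)=E_1(u)+\dots+E_n(u)$, $\rho_0=0$, and $\rho_1$ large. Then $E(D)$ is relatively compact in $\RR^n_+$, and Theorem \ref{main} applies.
\end{proof}

{\sc Remark}
In infinite dimensions, (H4) holds when $p$ is the norm and $E$ is a compact map. It also holds, even for $E(u)=u$, when the unit null vectors are bounded in a space compactly embedded in $\cX$. Taking $\rho_0>0$ admits frequency dependent feedbacks such as the one in \cite{CF19}, which are undefined at $u=0$. Since both directions of the sign change are allowed, disjoint shells yield several steady states, as one expects under an Allee effect.

\subsection{The spectral bound need not be negative for large populations}

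A large population of one type may leave the environment favourable to another type. In that case no outer face is available for Theorem \ref{main}. We show that it is enough to control those populations which are principal eigenvectors in their own environment.

Let $E:\cX_+\to\cY$ be continuous, write $\lambda(u)=s(E(u))$, and put
\begin{equation}\label{Sdef}
\cS=\{u\in\cX_+\,|\,\lambda(u)\ge0,\ \cA_{E(u)}u=\lambda(u)u\}.
\end{equation}
A non-zero $u\in\cS$ is a saturated steady state of the model harvested at the uniform rate $\lambda(u)$. We now extend (H3) and (H4) to supercritical environments.
\begin{itemize}
\item[(H3$'$)] If $s(y)\ge0$, then $s(y)$ is a Riesz point of $\cA_y$.
\item[(H4$'$)] For each $\rho>0$, the unit vectors $v\in\cX_+$ such that $\cA_yv=s(y)v$ for some $y\in E(\{p\le\rho\})$ with $s(y)\ge0$ form a relatively compact set.
\end{itemize}
Under (H3$'$), Lemma \ref{bound} shows that $\{s\ge0\}$ is closed and that $s$ is continuous at each of its points. By Lemma \ref{vectors}(ii), (H4$'$) is then automatic if the sets $E(\{p\le\rho\})$ are relatively compact.

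We use the following separation theorem, in the way which is customary in global bifurcation theory \cite{Dan,Rab}.

\begin{theorem}[{\cite[Chapter I, (9.3)]{Why}}]\label{whyburn}
Let $K_0,K_1$ be disjoint closed subsets of a compact metric space $K$, and suppose that no connected subset of $K$ meets both. Then $K$ is the union of two disjoint compact sets containing $K_0$ and $K_1$, respectively.
\end{theorem}

\begin{theorem}\label{global}
Assume {\rm(H1), (H2), (H3$'$), (H4$'$)} and $s(E(0))>0$. Let $\mathcal{C}$ be the connected component of $0$ in $\cS$. Then $\mathcal{C}$ contains a saturated steady state, or $p$ is unbounded on $\mathcal{C}$. In particular, a saturated steady state exists whenever $p$ is bounded on $\cS$.
\end{theorem}

\begin{proof}
The set $\{\lambda\ge0\}$ is closed in $\cX_+$, and $\lambda$ is continuous at each of its points. Thus $\{\lambda>0\}$ is open, and $\cS$ is closed by Lemma \ref{vectors}(ii). Suppose that both alternatives fail. Since $\lambda(0)>0$, this means that $\lambda>0$ and $p<\rho$ on $\mathcal{C}$, for some $\rho>0$.

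Put $D=\{p\le\rho\}$ and $\cS_\rho=\cS\cap D$. Let $K$ be the closure of the set in (H4$'$). Then $\cS_\rho$ is a closed subset of $\{tv/p(v)\,|\,0\le t\le\rho,\ v\in K\}$, so it is compact. No connected subset of $\cS_\rho$ joins $0$ to the closed set
\[
T=\{u\in\cS_\rho\,|\,\lambda(u)=0\ \text{or}\ p(u)=\rho\}.
\]
By Theorem \ref{whyburn}, $\cS_\rho=S_0\cup S_1$ with disjoint compact sets $S_0\ni0$ and $S_1\supset T$. The set $S_0$ lies in
\[
G=\{u\in\cX_+\,|\,p(u)<\rho,\ \lambda(u)>0\}\setminus S_1,
\]
which is open in $\cX_+$. Choose $\delta>0$ such that $G$ contains all $u\in\cX_+$ with $\operatorname{dist}(u,S_0)\le\delta$.

Let $V$, $Z$ and $U$ be the subsets of $D$ on which $\operatorname{dist}(\cdot,S_0)$ is less than, equal to and greater than $\delta$, respectively. Then $U$ misses the face $\{0\}$, and $V$ misses the face $\{p=\rho\}$. For $z\in Z\subset G$ put
\[
N(z)=\cX_+\cap\ker\big(\lambda(z)-\cA_{E(z)}\big).
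\]
By Lemma \ref{vectors}, (H4$'$) and the continuity of $\lambda$ on $G$, Proposition \ref{direction} applies. It gives $z\in Z$ with $z\in N(z)$, so that $z\in\cS_\rho$. This is impossible, because $Z$ meets neither $S_0$ nor $S_1$.
\end{proof}

\subsection{Intermezzo -- Three counterexamples}

We show that none of the following can be omitted from Theorem \ref{main}: the upper bound in (H2), hypothesis (H3), and hypothesis (H4).

\medskip
{\sc Example 1}
This example uses the well-known escape to infinity of the principal Robin eigenvalue. Let $\cX=L^2(0,1)$, $\cY=\RR^2_+$, $E(u)=(\int u,\int u)$, and $\kappa=\kappa(y)=\frac12\max\{1-\|y\|,0\}$. Define
\[
\cA_yu=u'',\qquad D(\cA_y)=\{u\in H^2(0,1)\,|\,u(0)+\kappa u'(0)=0,\ u(1)=0\}.
\]
The boundary condition at $0$ is of Dirichlet type for $\kappa=0$ and of Robin type otherwise. So every $\cA_y$ generates a positive, irreducible and compact semigroup. If $w$ solves $w''=f$ with $w(0)=w(1)=0$, then
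\[
(\cA_y^{-1}f)(x)=w(x)-\frac{\kappa}{1-\kappa}\,w'(0)\,(1-x).
\]
Thus every $\cA_y$ is invertible and $\cA_y^{-1}$ is norm continuous in $y$, which gives generalised continuity.

For $\|y\|\ge1$ we have $s(y)=-\pi^2$. For $\|y\|<1$, let $\gamma>0$ solve $\tanh\gamma=\kappa\gamma$. Then $\sinh(\gamma(1-x))$ is a positive eigenfunction, and $s(y)=\gamma^2>0$. All stated hypotheses of \cite[Theorem 2.5]{CF} are therefore satisfied. Yet there is no steady state, since no $\cA_y$ has a non-trivial kernel. The reason is that $s(y)\to+\infty$ as $\|y\|\uparrow1$, so $s$ changes sign without vanishing. With $\Gamma=\{s=0\}=\emptyset$ as the critical set, the spectral and compactness conditions are vacuous. With $\Gamma$ as in \eqref{partition}, zero is even a regular point at each critical environment.

\medskip
{\sc Example 2}
This is a version of Kingman's model \cite{Kin}. Let $\cX=L^1(0,1)$, $\cY=[0,\infty)$, $E(u)=\int u$, and
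\[
(\cA_yu)(l)=(1-\sqrt l-y)\,u(l)+\frac14\int_0^1u.
\]
The essential spectrum of $\cA_0$ is $[0,1]$. An eigenvalue $\lambda>1$ would satisfy
\[
1=\frac14\int_0^1\frac{dl}{\lambda-1+\sqrt l}<\frac12,
\]
so there is none, and $s(y)=1-y$. A non-negative null vector $u\ne0$ of $\cA_y$ would satisfy $(y-1+\sqrt l)\,u=\frac14\int u$. This forces $y\ge1$, and then $\int u\le\frac12\int u$, which is absurd. Hence there is no steady state, although all hypotheses except (H3) hold for $p=\|\cdot\|$, $\rho_0=\frac12$ and $\rho_1=2$.

\medskip
{\sc Example 3}
Let $\cX=\ell^1$, $\cY=D=\{u\in\cX_+\,|\,\frac12\le\|u\|\le2\}$, and $E(u)=u$. With $S$ the right shift, put
\[
\cA_yu=-u+\Big(\sum_ju_j\Big)\frac{Sy}{\|y\|^2}.
\]
Then $s(y)=\|y\|^{-1}-1$ is a simple isolated eigenvalue. So (H1)--(H3) and the sign conditions hold. A steady state would be an eigenvector of $S$, and $S$ has none.

\section{Steady state problem formulated on the space of measures}

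The equation in Example 2 does have a stationary measure, namely $\frac14l^{-1/2}\,dl+\frac12\delta_0$. Singular steady states of this kind have been studied for various nonlocal models, see e.g. \cite{BCL,CG,Rog}. Here we show that the sign change alone produces a stationary measure. Hypotheses (H3) and (H4) disappear, and strong convergence of the resolvents suffices.

Let $\Omega$ be a non-empty compact metric space. For $y\in\cY$ let $\cL_y$ generate a positive strongly continuous semigroup on $C(\Omega)$, and let $\cA_y=\cL_y^*$ act on measures. The two operators have the same spectrum. We replace (H2) by the following condition.
\begin{itemize}
\item[(H2$^*$)] If $y_k\to y$, there is $\omega>0$, larger than $s(y)$ and all $s(y_k)$, such that $R(\omega,\cL_{y_k})\varphi\to R(\omega,\cL_y)\varphi$ for each $\varphi\in C(\Omega)$.
\end{itemize}

\begin{theorem}\label{measures}
Assume {\rm(H2$^*$)}. Let $0<\rho_0<\rho_1$, let $D$ be the set of positive Borel measures $\nu$ with $\rho_0\le\nu(\Omega)\le\rho_1$, and let $E:D\to\cY$ be weak$^*$ continuous. Suppose that $s(E(\nu))\ge0$ on one face of $D$ and $s(E(\nu))\le0$ on the other. Then $\cA_{E(\nu)}\nu=0$ for some $\nu\in D$.
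\end{theorem}

\begin{proof}
Let $C$ be the set of probability measures, which is weak$^*$ compact and metrisable. Define $\cY_<$, $\cY_>$ and $\Gamma$ by \eqref{partition}. Given $y_k\to y$, put $Q_k=\omega R(\omega,\cL_{y_k})$ and $Q=\omega R(\omega,\cL_y)$. The norms $\|Q_k\|$ are bounded, so $Q_k^j\to Q^j$ strongly for every $j$. By \eqref{radius}, $r(Q)-1$ has the sign of $s(y)$, and likewise for $Q_k$. Also $\ker\cA_y=\ker(I-Q^*)$. We use repeatedly that a positive operator on $C(\Omega)$ attains its norm at the constant function $\one$.

\emph{Step 1: $\cY_<$ is open.} If $s(y)<0$, then $\|Q^j\one\|<1$ for some $j$. Hence $\|Q_k^j\one\|<1$, and so $s(y_k)<0$, for large $k$.

\emph{Step 2: if $\nu_k\to\nu$ in $C$ and $\|\nu_k-Q_k^*\nu_k\|\to0$, then $\cA_y\nu=0$.} For $\varphi\in C(\Omega)$ we have
\[
|\langle Q_k\varphi,\nu_k\rangle-\langle Q\varphi,\nu\rangle|\le\|Q_k\varphi-Q\varphi\|+|\langle Q\varphi,\nu_k-\nu\rangle|\to0.
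\]
Therefore $Q^*\nu=\nu$.

\emph{Step 3: if $y\in\Gamma$, then $C\cap\ker\cA_y\ne\emptyset$.} Choose $y_k\to y$ with $s(y_k)\le0$. Then $r(Q_k)\le1\le r(Q)$. Put $\theta_k=1-1/k$ and
\[
G_k=(I-\theta_kQ_k)^{-1}=\sum_{j\ge0}\theta_k^jQ_k^j.
\]
We claim that $\|G_k\one\|\to\infty$. Otherwise $G_k\one\le c\one$ along a subsequence, for some constant $c$. Passing to the limit in the partial sums gives $\sum_{j=0}^mQ^j\one\le c\one$ for every $m$. Consequently
\[
(m+1)Q^m\one=\sum_{j=0}^mQ^{m-j}Q^j\one\le c\sum_{j=0}^mQ^{m-j}\one\le c^2\one.
\]
For large $m$ this gives $\|Q^m\|<1$, contrary to $r(Q)\ge1$. The claim follows.

Let $x_k$ be a maximum point of $G_k\one$. Then $\nu_k=G_k^*\delta_{x_k}/\|G_k\one\|$ belongs to $C$, and
\[
\nu_k-\theta_kQ_k^*\nu_k=\delta_{x_k}/\|G_k\one\|\to0
\]
in norm. Hence $\|\nu_k-Q_k^*\nu_k\|\to0$, and Step 2 applies to a convergent subsequence.

\emph{Step 4.} Let $U$, $V$ and $Z$ be the preimages of $\cY_<$, $\cY_>$ and $\Gamma$ under the continuous map $(\nu,t)\mapsto E(t\nu)$ on $C\times[\rho_0,\rho_1]$. By Step 1 and the sign conditions, $U$ and $V$ are as in Lemma \ref{cylinder}. On $Z$ put $F(\nu,t)=C\cap\ker\cA_{E(t\nu)}$. Its values are convex, they are non-empty by Step 3, and its graph is closed by Step 2. Lemma \ref{cylinder} gives $(\nu,t)$ with $\cA_{E(t\nu)}\nu=0$, and $t\nu$ is the required measure.
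\end{proof}

\section{Applications}

We give two applications. The first relies on saturation, and the second on the alternative in Theorem \ref{global}.

\subsection{Competing species model}

Consider $m$ structured species which interact through $n$ environmental variables. Then $\cX=\cX_1\times\dots\times\cX_m$ and $\cA_y=\operatorname{diag}(\cA_y^1,\dots,\cA_y^m)$. For $m\ge2$ this operator is reducible. The kernel has dimension at least $m$ at a coexistence state, and it typically has smaller dimension at nearby critical environments.

\begin{corollary}\label{coexist}
Let the system satisfy the assumptions of Corollary \ref{finite}. Suppose that every steady state $u$ with a vanishing component can be invaded, in the sense that $s(\cA^j_{E(u)})>0$ for some $j$. Then there is a steady state in which all $m$ components are non-zero.
\end{corollary}

\begin{proof}
A saturated steady state satisfies $\max_js(\cA^j_{E(u)})=0$. It cannot be invaded, so none of its components vanishes.
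\end{proof}

This is the counterpart for structured populations of a familiar argument for ordinary differential equations \cite{Hof}. The boundary steady states need not be isolated or non-degenerate.

\subsection{Selection-mutation model}

Let $u(l,a,t)$ be the density of individuals with trait $l\in[0,1]$ and age $a>0$. We consider
\begin{equation}\label{selmut}
\begin{aligned}
&u_t+u_a=-\mu(l,a,y(l,t))\,u,\\
&u(l,0,t)=\int_0^1b(l,\hat l)\int_0^\infty\beta(\hat l,a,y(\hat l,t))\,u(\hat l,a,t)\,da\,d\hat l,\\
&y(l,t)=\int_0^1c(l,\hat l)\int_0^\infty u(\hat l,a,t)\,da\,d\hat l.
\end{aligned}
\end{equation}
Here $\mu$ is the mortality, $\beta$ the fertility, $b$ the mutation kernel and $c$ the competition kernel. Models of this type were studied in \cite{CP} with monotone rates, in \cite[Section 4.4]{CF} with a two-dimensional environment and an irreducible semigroup, and in \cite{Rog} with logistic mortality independent of the trait. In \eqref{selmut} the environment is a function of the trait, there is no maximal age, and $b$ may vanish on large sets.

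Define the expected lifetime number of offspring under the constant competition level $z\ge0$ by
\[
k(l,z)=\int_0^\infty\beta(l,a,z)\exp\Big\{-\int_0^a\mu(l,\alpha,z)\,d\alpha\Big\}\,da.
\]
We make the following assumptions.
\begin{itemize}
\item[(A1)] The maps $z\mapsto\mu(\cdot,\cdot,z)$ and $z\mapsto\beta(\cdot,\cdot,z)$ are continuous from $[0,\infty)$ into the bounded Borel functions with the supremum norm. There are positive constants $\mu_0,\bar\beta$ with $\mu\ge\mu_0$ and $0\le\beta\le\bar\beta$.
\item[(A2)] The kernels $b,c$ are continuous and non-negative on $[0,1]^2$. For all $\hat l$ we have $\int_0^1b(l,\hat l)\,dl\le1$ and $c(\hat l,\hat l)>0$.
\item[(A3)] There are $z_0>0$ and $\theta\in(0,1)$ such that $k(l,z)\le\theta$ for all $l$ and all $z\ge z_0$.
\end{itemize}
Let $B$ be the integral operator with kernel $b$ on $L^1(0,1)$. The basic reproduction number $\mathcal{R}_0$ is the spectral radius of $w\mapsto B(k(\cdot,0)w)$.

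\begin{theorem}\label{application}
If {\rm(A1)--(A3)} hold and $\mathcal{R}_0>1$, then \eqref{selmut} has a saturated steady state in $L^1((0,1)\times(0,\infty))$.
\end{theorem}

\begin{proof}
Let $\cX=L^1((0,1)\times(0,\infty))$, $\cY=C([0,1])_+$ and $p=\|\cdot\|$, and let $E$ be given by the last line of \eqref{selmut}. Write $\mu_y(l,a)=\mu(l,a,y(l))$, and define $\beta_y$ in the same way. Put
\[
\Phi_yu=B\int_0^\infty\beta_y(\cdot,a)u(\cdot,a)\,da,\qquad\cA_yu=-u_a-\mu_yu,
\]
where $D(\cA_y)$ consists of those $u\in W^{1,1}((0,\infty);L^1(0,1))$ with $u(\cdot,0)=\Phi_yu$. In the Appendix we verify (H1), (H2), (H3$'$), and the inequalities $s\le\bar\beta$ and $s(0)>0$. The operator $E$ is compact by the Arzel\`a--Ascoli theorem, so (H4$'$) holds. By Theorem \ref{global}, it remains to bound $\cS$.

Let $u\in\cS$, $y=E(u)$ and $\lambda=s(y)\in[0,\bar\beta]$. Then
\[
u(l,a)=w(l)\exp\Big\{-\lambda a-\int_0^a\mu_y(l,\alpha)\,d\alpha\Big\},\qquad w=\Phi_yu\ge0.
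\]
Let $G=\{l\,|\,y(l)<z_0\}$. Integrating the identity $w=\Phi_yu$ and using $\lambda\ge0$, (A3) and $k\le\bar\beta/\mu_0$, we obtain
\begin{equation}\label{births}
\int_0^1w\le\int_0^1k(l,y(l))w(l)\,dl\le\theta\int_0^1w+\frac{\bar\beta}{\mu_0}\int_Gw.
\end{equation}
Put $P(l)=\int_0^\infty u(l,a)\,da$, and let $\bar\mu$ be the supremum of $\mu$ over $z\le z_0$. Then $w\le(\bar\beta+\bar\mu)P$ on $G$.

By (A2) there are $c_0>0$ and an integer $m$ such that $c(l,\hat l)\ge c_0$ for $|l-\hat l|\le1/m$. Divide $[0,1]$ into $m$ equal intervals. If one of them, $J$, contains a point $l\in G$, then $c_0\int_JP\le y(l)<z_0$. Hence $\int_GP\le mz_0/c_0$. Together with \eqref{births}, this yields
\[
\|u\|\le\frac1{\mu_0}\int_0^1w\le\frac{\bar\beta(\bar\beta+\bar\mu)\,m\,z_0}{(1-\theta)\,\mu_0^2\,c_0},
\]
which is the required bound.
\end{proof}

{\sc Remark}
The sign condition for large populations can fail in this model. Suppose that $c=0$ on $J\times J'$ for two intervals $J,J'$, and that the operator $w\mapsto\one_JB(k(\cdot,0)\one_Jw)$ has spectral radius greater than one. A population with traits in $J'$, however large, leaves $y=0$ on $J$. The argument at the end of the Appendix then gives $s(y)>0$. Thus $s\circ E$ takes positive values on every sphere, while Theorem \ref{application} still applies.

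\section{Discussion}

The restriction to two dimensions in \cite{CF} came from the use of planar connectedness, and the restriction to monotone feedbacks came from projecting along rays onto the zero level set. Neither is needed once the size of the population is treated as a separate unknown. The conditions on the zero eigenvalue are avoided by working with the cone of non-negative null vectors. This cone is convex and has a closed graph even where the multiplicity jumps or Jordan blocks appear.

The remaining hypotheses have distinct roles. The upper bound in (H2) prevents an eigenvalue from changing sign through infinity. Hypothesis (H3) prevents concentration at a fixed environment, and (H4) prevents loss of compactness as the environment varies. On measures over a compact space, weak$^*$ compactness takes the place of the last two.

Our results concern existence only. A saturated state cannot be invaded in its own environment, but it need not be unique, and it need not be stable for the nonlinear equation. The measure in Theorem \ref{measures} has a critical environment, so it is saturated if $s$ is continuous. We do not assert saturation under (H2$^*$) alone.

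\section{Appendix}

We verify the properties of $\cA_y$ used in Theorem \ref{application}. For $\operatorname{Re}\lambda>-\mu_0$ and $0\le\alpha\le a$, put
\[
e_{\lambda,y}(l,a,\alpha)=\exp\Big\{-\int_\alpha^a(\lambda+\mu_y(l,\tau))\,d\tau\Big\}.
\]
Define $J_{\lambda,y}:L^1(0,1)\to\cX$ and $K_{\lambda,y}:\cX\to\cX$ by
\begin{align*}
(J_{\lambda,y}w)(l,a)&=e_{\lambda,y}(l,a,0)\,w(l),\\
(K_{\lambda,y}f)(l,a)&=\int_0^ae_{\lambda,y}(l,a,\alpha)\,f(l,\alpha)\,d\alpha.
\end{align*}
Both are holomorphic in $\lambda$, have norm at most $(\operatorname{Re}\lambda+\mu_0)^{-1}$, and are positive for real $\lambda$. By (A2), $B$ is compact and $\|B\|\le1$. Hence $M_{\lambda,y}=\Phi_yJ_{\lambda,y}$ is compact, and
\[
\|M_{\lambda,y}\|\le\frac{\bar\beta}{\operatorname{Re}\lambda+\mu_0}.
\]

Integration in $a$ shows that $(\lambda-\cA_y)u=f$ if and only if
\[
u=J_{\lambda,y}w+K_{\lambda,y}f,\qquad(I-M_{\lambda,y})w=\Phi_yK_{\lambda,y}f,
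\]
where $w=u(\cdot,0)$. If $1\in\sigma(M_{\lambda,y})$, then $1$ is an eigenvalue of $M_{\lambda,y}$, and so $\lambda$ is an eigenvalue of $\cA_y$. Otherwise $\lambda\notin\sigma(\cA_y)$, and
\begin{equation}\label{resolvent}
R(\lambda,\cA_y)=K_{\lambda,y}+J_{\lambda,y}(I-M_{\lambda,y})^{-1}\Phi_yK_{\lambda,y}.
\end{equation}
For $\operatorname{Re}\lambda\ge\bar\beta$ we have $\|M_{\lambda,y}\|<1$. This gives $s(y)\le\bar\beta$ and, by the Neumann series, (H1).

By (A1), the maps $y\mapsto\mu_y$ and $y\mapsto\beta_y$ are continuous in the supremum norm. For real $\lambda>-\mu_0$ we have
\[
|e_{\lambda,y}-e_{\lambda,y'}|(l,a,\alpha)\le\|\mu_y-\mu_{y'}\|_\infty\,(a-\alpha)\,e^{-(\lambda+\mu_0)(a-\alpha)}.
\]
Therefore $\|J_{\lambda,y}-J_{\lambda,y'}\|$ and $\|K_{\lambda,y}-K_{\lambda,y'}\|$ are at most $\|\mu_y-\mu_{y'}\|_\infty(\lambda+\mu_0)^{-2}$. Also $\|\Phi_y-\Phi_{y'}\|\le\|\beta_y-\beta_{y'}\|_\infty$. So \eqref{resolvent} is norm continuous in $y$ at $\lambda=\bar\beta$, and (H2) follows from Theorem \ref{kato}.

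The analytic Fredholm theorem \cite[Corollary XI.8.4]{GGK} states that if $M_\lambda$ is a holomorphic family of compact operators on a connected open set, and $I-M_\lambda$ is invertible at one point, then $(I-M_\lambda)^{-1}$ is meromorphic and its principal parts have coefficients of finite rank. By \eqref{resolvent}, every spectral value of $\cA_y$ with $\operatorname{Re}\lambda>-\mu_0$ is thus a pole with a residue of finite rank. Together with Theorem \ref{respos}, this proves (H3$'$).

Finally, suppose that $r(M_{0,y})>1$. The spectral radius is continuous on the compact operators, and $r(M_{\bar\beta,y})<1$. Hence $r(M_{\lambda,y})=1$ for some $\lambda\in(0,\bar\beta)$. The spectral radius of a positive operator belongs to its spectrum, so $\lambda\in\sigma(\cA_y)$ and $s(y)>0$. Since $r(M_{0,0})=\mathcal{R}_0>1$, we conclude that $s(0)>0$.

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, {\em Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, Basel, 2011.

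\bibitem{Ber} S. Bertoni, {\em Existence of positive equilibria for quasilinear models of structured population}, arXiv:1509.02155.

\bibitem{BK} G. D. Birkhoff and O. D. Kellogg, {\em Invariant points in function space}, Trans. Amer. Math. Soc., 23 (1922), pp. 96--115.

\bibitem{BCL} O. Bonnefon, J. Coville and G. Legendre, {\em Concentration phenomenon in some non-local equation}, arXiv:1510.01971.

\bibitem{CF} \`A. Calsina and J. Z. Farkas, {\em Positive steady states of evolution equations with finite dimensional nonlinearities}, SIAM J. Math. Anal., 46 (2014), pp. 1406--1426. Numbering as in arXiv:1402.6266.

\bibitem{CF19} \`A. Calsina and J. Z. Farkas, {\em Boundary perturbations and steady states of structured populations}, arXiv:1902.10457.

\bibitem{CP} \`A. Calsina and J. M. Palmada, {\em Steady states of a selection-mutation model for an age structured population}, J. Math. Anal. Appl., 400 (2013), pp. 386--395.

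\bibitem{Cel} A. Cellina, {\em Approximation of set valued functions and fixed point theorems}, Ann. Mat. Pura Appl., 82 (1969), pp. 17--24.

\bibitem{CG} J. Coville and L. Girardin, {\em An abstract framework for a class of nonlocal structured population models: existence, uniqueness and stability of steady states}, arXiv:2512.13232.

\bibitem{Cu} J. M. Cushing, {\em Equilibria in structured populations}, J. Math. Biol., 23 (1985), pp. 15--39.

\bibitem{Dan} E. N. Dancer, {\em Global solution branches for positive mappings}, Arch. Rational Mech. Anal., 52 (1973), pp. 181--192.

\bibitem{EN} K.-J. Engel and R. Nagel, {\em One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{FH} J. Z. Farkas and P. Hinow, {\em Steady states in hierarchical structured populations with distributed states at birth}, arXiv:1004.3968.

\bibitem{FP} P. M. Fitzpatrick and W. V. Petryshyn, {\em Positive eigenvalues for nonlinear multivalued noncompact operators with applications to differential operators}, J. Differential Equations, 22 (1976), pp. 428--441.

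\bibitem{GGK} I. Gohberg, S. Goldberg and M. A. Kaashoek, {\em Classes of Linear Operators, Vol. I}, Birkh\"auser, Basel, 1990.

\bibitem{Hof} J. Hofbauer, {\em An index theorem for dissipative semiflows}, Rocky Mountain J. Math., 20 (1990), pp. 1017--1031.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem{Kin} J. F. C. Kingman, {\em A simple model for the balance between selection and mutation}, J. Appl. Probab., 15 (1978), pp. 1--12.

\bibitem{Kra} M. A. Krasnosel'skii, {\em Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{Pr} J. Pr\"uss, {\em Equilibrium solutions of age-specific population dynamics of several species}, J. Math. Biol., 11 (1981), pp. 65--84.

\bibitem{Rab} P. H. Rabinowitz, {\em Some global results for nonlinear eigenvalue problems}, J. Funct. Anal., 7 (1971), pp. 487--513.

\bibitem{Rog} T. Roget, {\em On the long-time behaviour of age and trait structured population dynamics}, arXiv:1711.07688.

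\bibitem{Wal} Ch. Walker, {\em Global bifurcation of positive equilibria in nonlinear population models}, J. Differential Equations, 248 (2010), pp. 1756--1776.

\bibitem{Why} G. T. Whyburn, {\em Topological Analysis}, Princeton University Press, Princeton, 1958.

\end{thebibliography}

\end{document}
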